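# Which Goodness-of-Fit P-values Can Be Computed for Correlated Data?

Claude

*Autonomous unpublished manuscript*

## Abstract

This paper studies when the $p$-value of a generalized goodness-of-fit (gGOF) test can be calculated to a guaranteed relative accuracy under arbitrary Gaussian correlation. For the $\phi$-divergence family we find a sharp transition at $s=1$. For $s>1$, which includes the Higher Criticism, an unbiased estimator has relative variance $O(n^{1/(s-1)})$ for every correlation matrix and every threshold. For $s\le 1$, which includes the Berk–Jones test, even the logarithm of the $p$-value is NP-hard to approximate, already for correlation matrices arbitrarily close to the identity. The variance bound rests on an exact inequality: every crossing probability is at least the harmonic mean of its rejection boundary. Beyond this family, an explicit index of the boundary gives upper and lower bounds on the computational cost. Finally, under the strong exponential time hypothesis, no method for the whole gGOF family improves on direct simulation by a power of the significance level.

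## 1 Introduction

Goodness-of-fit statistics are standard tools for detecting weak and rare signals. Given ordered input $p$-values $P_{(1)}\le\dots\le P_{(n)}$, a gGOF statistic has the form
$$S=\max_{k\in\mathcal R} f(k/n,P_{(k)}),$$
where $f$ decreases in its second argument and $\mathcal R$ is a truncation domain. Examples are the Bonferroni and Simes tests, the Kolmogorov–Smirnov (KS) statistic, the Higher Criticism (HC; Donoho and Jin, 2004), the Berk–Jones (BJ) statistic, and the $\phi$-divergence statistics of Jager and Wellner (2007). When $\mathcal R$ is a set of ranks, the $p$-value of $S$ is a cross-boundary probability
$$p=\mathbb P(B),\qquad B=\{P_{(k)}\le u_k\text{ for some }k\}. \tag{1}$$

For independent inputs, (1) takes $O(n^2)$ operations (Moscovich et al., 2016). In genetic studies the inputs are correlated, and $p$ is so small that direct simulation, which needs about $1/p$ draws, is very costly. Zhang and Wu (2018) therefore sought a fast calculation for the whole gGOF family under arbitrary correlation. They obtained an exact formula for equal correlations and two approximations for other matrices.

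Other work has also relied on approximation. Barnett et al. (2017) and Sun and Lin (2017) match the moments of a surrogate distribution. Chen et al. (2026) study when correlation may be ignored as the level tends to zero. To our knowledge, none of these methods has a relative error guarantee that holds for all dimensions, thresholds and correlations. Such a guarantee is known for the Bonferroni statistic, by importance sampling of a union of events (Karp and Luby, 1983; Naiman and Priebe, 2001; Owen et al., 2019).

This paper shows that the feasibility of the calculation depends on the statistic. The table gives the cost of reaching relative error $\varepsilon$, uniformly over correlations and thresholds.

| Statistic | Cost |
|---|---|
| Simes | $O(\varepsilon^{-2}\log^2 n)$ draws |
| HC | $O(\varepsilon^{-2}n)$ draws |
| Generalized HC (GHC) | $O(\varepsilon^{-2}n^2)$ draws |
| $\phi$-divergence, $s>1$ | $O(\varepsilon^{-2}n^{1/(s-1)})$ draws |
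| $\phi$-divergence, $s\le1$ (BJ, reverse BJ, reverse HC) | NP-hard |
| KS; HC restricted to $P_{(k)}\ge1/n$ | NP-hard |

The negative results concern all algorithms, analytical or randomized. Thus the HC and the BJ, which attain the same detection boundary under independence, differ sharply in whether they can be calibrated under correlation.

Section 2 sets up the statistical and computational models. Section 3 presents the estimator, the transition at $s=1$, and the analysis of general boundaries. Section 4 compares arbitrary algorithms with direct simulation. Section 5 discusses limitations, and the Appendix gives the proofs.

## 2 Models of Hypotheses and Computation

Under the null hypothesis the input statistics are $T\sim N(0,\Sigma)$, where $\Sigma$ is a known, possibly singular, correlation matrix of order $n\ge2$. Except in Section 4, the input $p$-values are two-sided:
$$P_i=t(|T_i|),\qquad t(z)=2\bar\Phi(z).$$
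Replacing $u_k$ by $\max_{j\le k}u_j$ does not change $B$, so we assume $0=u_0\le u_1\le\dots\le u_n<1$. Truncation to $k_0\le k\le k_1$ makes $u_k$ zero for $k<k_0$ and constant for $k\ge k_1$.

The $\phi$-divergence statistic is $S=\max_{k\le k_1}K_s(k/n,P_{(k)})$, where
$$K_s(x,y)=\frac{x^sy^{1-s}+(1-x)^s(1-y)^{1-s}-1}{s(s-1)}\quad\text{for }y<x,$$
and $K_s(x,y)=0$ otherwise. Limits are taken at $s=0,1$. The values $s=2,1,0,-1$ give the HC, the BJ, the reverse BJ and the reverse HC, up to monotone transformations. The KS statistic uses $(x-y)_+$ in place of $K_s$. We take the usual $k_1=\lfloor n/2\rfloor$. For $s\ge1$ the results also hold with $k_1=n$. The modified HC of Donoho and Jin (2004) retains only those $k\le n/2$ with $P_{(k)}\ge1/n$.

The relative variance of an unbiased estimator $\hat p$ is $v=\mathrm{Var}(\hat p)/p^2$. By Chebyshev's inequality, the mean of $\lceil4v/\varepsilon^2\rceil$ draws has relative error at most $\varepsilon$ with probability at least $3/4$. In the upper bounds, arithmetic, standard functions and random draws have unit cost.

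The lower bounds start from the following *gap problem*. A 3-CNF formula has $m$ clauses, and each variable occurs in at most $\Delta$ of them. One must distinguish satisfiable formulas from *far* formulas, for which every assignment violates at least $\epsilon_0m$ clauses. This is NP-hard for suitable constants $\Delta$ and $\epsilon_0>0$ (Papadimitriou and Yannakakis, 1991; Arora et al., 1998). We also use two standard hypotheses, both for randomized algorithms.

- **Gap-ETH** (Dinur, 2016; Manurangsi and Raghavendra, 2017). For suitable constants, the gap problem needs time $e^{\Omega(m)}$. The bound on occurrences costs no generality, since the Papadimitriou–Yannakakis reduction has linear size.
- **SETH** (Impagliazzo and Paturi, 2001). There is no $\gamma>0$ such that, for every $r$, $r$-SAT on $d$ variables can be solved in time $2^{(1-\gamma)d}\mathrm{poly}(d)$.

## 3 P-value Calculations under Dependence

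### 3.1 Correlation-Free Bounds and an Estimator

For $y\le u_n$, let $w(y)=1/k$, where $k$ is the first index with $y\le u_k$. Put $w(y)=0$ for $y>u_n$. Define
$$W=\sum_{i=1}^n w(P_i),\qquad U=n\sum_{k=1}^n\frac{u_k-u_{k-1}}{k},\qquad L=\frac{n}{\sum_{k=1}^n 1/u_k}.$$
One draw of the estimator has three steps.

1. Choose $i$ uniformly, and choose $k$ with probability proportional to $(u_k-u_{k-1})/k$.
2. Draw $P_i$ uniformly from $(u_{k-1},u_k]$ and give $T_i$ a random sign. Draw the other statistics from their Gaussian law given $T_i$.
3. Return $\hat p=U\mathbf 1_B/W$.

After one factorization of $\Sigma$, a draw costs $O(n^2)$ operations.

**Theorem 1.** *For every correlation matrix and every boundary with $u_1>0$,*
$$L\le p\le U .$$
*The estimator $\hat p$ is unbiased, and its relative variance is at most $U/L$.*

The upper bound is the classical one for arbitrary dependence (Hommel, 1983; Röhmel and Streitberg, 1987), and the sampler is a weighted form of the union sampler cited above. The new ingredient is the lower bound. It is attained when the boundary is constant and the statistics are identical.

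For the Simes boundary $u_k=k\alpha/n$, the theorem gives $\alpha/H_n\le p\le\alpha H_n$, where $H_n=\sum_{k\le n}1/k$. The relative variance is then at most $H_n^2$. By comparison, the sub-event estimator of Owen et al. (2019), combined with $p\ge u_1$, gives the bound $nu_n/u_1$. That bound is $n^2$ for Simes and of order up to $n^3$ for the HC.

### 3.2 The $\phi$-Divergence Family

The next theorem is the main result.

**Theorem 2.** *Let $p=\mathbb P(S\ge\beta)$.*

1. *If $s>1$, the relative variance of $\hat p$ is at most $C_sn^{1/(s-1)}$ for all $n$, $\Sigma$ and $\beta>0$.*
2. *Let $s\le1$, or let $S$ be the KS statistic. For each $\Lambda>1$ there are constants $\beta>0$ and $0<c_1<c_2$ such that it is NP-hard to distinguish*
$$p\ge e^{-c_1n}\quad\text{from}\quad p\le e^{-c_2n},$$
*even for rational $\Sigma$ with all eigenvalues in $[1/\Lambda,\Lambda]$. Under Gap-ETH this task needs time $e^{\Omega(n)}$.*
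3. *Assume Gap-ETH. For each statistic in part 2 there is $c>0$ such that, for every sufficiently large constant $K$, no $O(n^{cK})$ algorithm distinguishes $p\ge n^{-K}$ from $p\le n^{-(1+c)K}$ for all $\Sigma$.*
4. *The NP-hardness in part 2 also holds for the modified HC, with $n\log n$ in place of $n$ in the exponents and with $\beta$ depending on $n$.*

We add three remarks. First, the HC $p$-value costs $O(n^3/\varepsilon^2)$ operations, however small it is. In $n$, this is the order of cost that Zhang and Wu (2018) report for moment matching.

Secondly, part 1 extends to related tests. The GHC replaces the binomial variance $ny(1-y)$ by the true variance of $\#\{i:P_i\le y\}$. The Appendix shows that the HC sampler handles it with relative variance $O(n^2)$. An omnibus test takes the pointwise maximum of several given boundaries. Its $U$ is at most the sum of theirs and its $L$ is at least each of theirs, so the variance bounds add.

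Thirdly, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, every polynomial-time approximation to the BJ $p$-value errs by an exponential factor on some weakly correlated matrices. Part 3, whose matrices are singular, shows that the difficulty is already present at polynomially small levels.

### 3.3 Rejection Boundary Analysis

For $s>1$ the entries of the boundary differ by polynomial factors, whereas for the BJ they can differ by exponential factors over many ranks. This suggests the index
$$\Gamma(u)=\min_{k:\,u_k>0}\Big\{k+\log\frac{u_n}{u_k}\Big\}.$$
Let $\ell=n+\max\{\log(1/u_k):u_k>0\}$ measure the size of the input.

**Theorem 3.** *Let $u$ be a nonzero boundary.*

1. *For each $k$ with $u_k>0$ and every $\Sigma$, the probability $p$ can be estimated to relative error $\varepsilon$ in time*
$$\varepsilon^{-2}\,\ell^{O(k)}\,(e\,u_n/u_k)^{8k^3}.$$
*In particular, time $\varepsilon^{-2}\exp\{O(\Gamma^4+\Gamma\log\ell)\}$ suffices.*
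2. *Suppose $u_k$ is constant for $k\ge\lfloor n/2\rfloor$, and*
$$Cm^5\log^2\ell\le\min\{\Gamma(u),\log(1/u_n)\},$$
*where $C$ is a sufficiently large absolute constant. Given a graph on $m$ vertices and $1\le q\le m$, one can construct $\Sigma$ and $\alpha$ in time polynomial in $\ell$ with the following property. If the graph has an independent set of size $q$, then $p\ge\alpha$. Otherwise $p\le e^{-m}\alpha$.*

Part 2 makes no smoothness assumption on the boundary. Consider an efficiently computable sequence of boundaries truncated at $n/2$, with $\ell=n^{O(1)}$ and $\log(1/u_n)\ge\Gamma$. The calculation is quasi-polynomial if $\Gamma$ is polylogarithmic, and NP-hard if $\Gamma\ge n^c$ for some $c>0$.

Part 1 also shows that the HC remains tractable when a fixed number of its smallest $p$-values are discarded. Discarding those below $1/n$ makes it hard, by Theorem 2.

## 4 Comparison with Direct Simulation

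Direct simulation distinguishes $p\ge\alpha$ from $p\le\alpha/2$ with $O(1/\alpha)$ draws. Theorem 2 shows that the BJ needs some power of $1/\alpha$. For the full gGOF family, which permits one-sided inputs and arbitrary truncation, the best exponent is exactly one.

**Theorem 4.** *Let $P_i=\bar\Phi(T_i)$ and $p=\mathbb P(P_{(k)}\le1/2)$. Under SETH, for no $\gamma>0$ is there an algorithm that, given $(\Sigma,k,\alpha)$, distinguishes $p\ge\alpha$ from $p\le\alpha/2$ in time $n^{O(1)}\alpha^{-(1-\gamma)}$.*

## 5 Discussion

Under standard complexity assumptions, there is no fast and uniformly accurate calculation for the whole gGOF family. There is one for the HC, the GHC, the Simes test and every $\phi$-divergence statistic with $s>1$. An omnibus test restricted to $1<s\le2$ therefore uses statistics that are asymptotically optimal under independence and whose crossing probabilities remain computable under any correlation.

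The results have limits. The lower bounds concern worst-case matrices, so existing approximations may still work well on typical genetic data. We have not treated the generalized BJ statistic, whose boundary depends on $\Sigma$. The bounds in Theorem 3 involve different powers of $\Gamma$, and its lower bound weakens when $u_n$ is not small. The best exponent of $1/\alpha$ for the BJ itself remains open. Theorem 1 bounds the size of the two-sided Simes test from below, and does not settle whether that size is always at most $\alpha$ (see Zhang, 2026).

## Appendix A: Proofs

Write $T_i=\theta_i\cdot X$, with unit vectors $\theta_i$ and a standard Gaussian vector $X$. Define $z_k$ by $t(z_k)=u_k$, and put $h_k=z_k^2/2$. Both are infinite if $u_k=0$. We use two standard facts.

First, $z\le-(\log t)'(z)\le z+1$ for $z\ge0$. Hence
$$\frac{z^2}2\le\log\frac1{t(z)}\le \frac{z^2}2+z,\qquad h_k-h_n\le\log\frac{u_n}{u_k}\le2(h_k-h_n), \tag{2}$$
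where the last inequality requires $z_n\ge1$.

Second, for any vector $x$, index set $I$ and $0<\nu\le1$,
$$\mathbb P\big(|\theta_i\cdot(X-x)|\le\nu\text{ for all }i\in I\big)\ge e^{-|x|^2/2}(\nu/3)^{|I|}. \tag{3}$$
Indeed, translating a symmetric set by $x$ multiplies its Gaussian measure by at least $e^{-|x|^2/2}$. By the inequality of Šidák (1967), the untranslated probability is at least the product of its marginals.

Suppose $\sigma_i\theta_i\cdot x\ge1$ for all $i\in I$, with signs $\sigma_i$. Apply (3) at $(z+\nu)x$ with $\nu=1/(1+z)$. Since $(z+\nu)^2\le z^2+2$,
$$\mathbb P(\sigma_iT_i\ge z\text{ for all }i\in I)\ge e^{-(z^2/2+1)|x|^2}\{3(1+z)\}^{-|I|}. \tag{4}$$

### Proof of Theorem 1

Let $r_i$ be the rank of $P_i$, with ties broken by index. Since $P_i=P_{(r_i)}$,
$$\sum_{i=1}^n\frac{\mathbf 1\{P_i\le u_{r_i}\}}{u_{r_i}}\le\mathbf 1_B\sum_{k=1}^n\frac1{u_k}. \tag{5}$$
We show that each term on the left has mean at least one.

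Fix $i$ and write $T_j=\Sigma_{ij}T_i+G_j$, where $G$ is independent of $T_i$. Condition on $G$ and on the sign of $T_i$. Then $P_i$ is still uniform. Because $|\Sigma_{ij}|\le1$, each difference $|T_j|-|T_i|$ is a nonincreasing function of $|T_i|$. Therefore $r_i$ is nondecreasing in $P_i$, and $u_{r_i}=g(P_i)$ for a nondecreasing function $g$ with values in $[u_1,u_n]$.

Let $y_*=\inf\{y:g(y)<y\}\in[u_1,u_n]$. For $y<y_*$, the definition gives $y\le g(y)$, and monotonicity gives $g(y)\le y_*$. Thus
$$\int_0^1\frac{\mathbf 1\{y\le g(y)\}}{g(y)}\,dy\ge\int_0^{y_*}\frac{dy}{y_*}=1.$$
Taking expectations in (5) proves $p\ge L$.

If $P_{(k)}\le u_k$, then $k$ terms of $W$ are at least $1/k$. So $W\ge\mathbf 1_B$, and $p\le\mathbb EW=U$. The sampling law has density $W/U$ with respect to the null law. Hence $\hat p$ has mean $p$ and lies in $[0,U]$. Its relative variance is at most $U/p\le U/L$. ∎

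### Proof of Theorem 2

**Part 1.** Let $k\le k_1$ and $x=k/n$. For $y<x$,
$$1-sx\le(1-x)^s(1-y)^{1-s}\le1 .$$
The equation $K_s(x,u_k)=\beta$ therefore gives
$$\max\{1,\ s(s-1)\beta/x\}\le(x/u_k)^{s-1}\le s+s(s-1)\beta/x .$$
Put $a=1/(s-1)$ and $b=n\beta$. With constants depending only on $s$,
$$u_k\asymp\frac kn\,(1+b/k)^{-a}.$$
This relation extends to $k>k_1$, because $n/k_1\le3$. Summation by parts gives $U=u_n+n\sum_{k<n}u_k/\{k(k+1)\}$. Consequently
$$1/L\lesssim\log n+b^a,\qquad U\lesssim\min\{\log n,\ (n/b)^a\}. \tag{6}$$
Hence $U/L\lesssim\log^2n+n^a\lesssim n^a$.

For the GHC, the variance of $\#\{i:P_i\le y\}$ lies between $ny(1-y)$ and $n^2y(1-y)$, by the Šidák and Cauchy–Schwarz inequalities. So a GHC event with positive threshold is contained in an HC event with some parameter $b$, and contains the HC event with parameter $nb$. Use the sampler of the larger event with the GHC indicator in step 3. By (6), the relative variance is $\lesssim\min\{\log n,n/b\}(\log n+nb)\lesssim n^2$.

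**Part 2.** We encode a formula in a subspace that contains a $\{0,\pm1\}$ vector if the formula is satisfiable, and is far from all such vectors if the formula is far. Forcing optimizers to be nearly Boolean is a familiar device in the study of matrix norms (Bhaskara and Vijayaraghavan, 2011). Here vectors of every support size must be excluded, since the BJ examines every rank.

*Step 1: the subspace.* Take an instance of the gap problem with three literals per clause, repetitions allowed, and no unused variables. Add one auxiliary variable per clause, giving $q\le4m$ variables in total. Represent "true" by $1$ and "false" by $-1$.

In real unknowns $(y,x_1,\dots,x_q)$, associate with each variable $x_j$ the four forms
$$y,\qquad x_j,\qquad (y+x_j)/2,\qquad (y-x_j)/2 .$$
With a clause having literals $l_1,l_2,l_3$ and auxiliary variable $x_w$, associate the two forms
$$l_1+l_2+x_w,\qquad l_3-x_w-y .$$
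Let $V\subset\mathbb R^{4q+2m}$ be the subspace of all values of these forms.

Given a satisfying assignment, take $y=1$. Take $x_w=1$ if $l_1=l_2=-1$, and $x_w=-1$ otherwise. Both clause forms then equal $\pm1$. So $V$ contains a $\{0,\pm1\}$ vector with exactly $3q+2m$ nonzero entries.

For a far formula we claim that, with $\eta=\epsilon_0/(288\Delta)$,
$$|v-f|^2\ge\eta|f|^2\quad\text{for all }v\in V,\ f\in\{0,\pm1\}^{4q+2m}. \tag{7}$$
Put $E=|v-f|^2$. Call coordinate $i$ good if $|v_i-f_i|<1/4$. Call a variable good if its four coordinates are good. Call a clause good if its two coordinates and all its variables, including the auxiliary one, are good. At most $16E$ variables and $16\Delta E$ clauses are not good.

If a signed sum of at most four good coordinates of $v$ vanishes, so does the same sum for $f$, being an integer of modulus less than one. Hence the entries $(f_1,\dots,f_4)$ of a good variable satisfy $f_3+f_4=f_1$ and $f_3-f_4=f_2$. Either all four vanish, or $|f_1|=|f_2|=1$. Moreover $f_1$ is the integer nearest to $y$, so it is common to all good variables. There are two cases.

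- No good variable has $f_1\ne0$. Then $f$ vanishes on all good variables and good clauses, so $|f|^2\le64E+32\Delta E$.
- Otherwise, after negating $(v,f)$ if necessary, all good variables have $f_1=1$. Their entries $f_2$ define truth values. The two entries of a good clause sum to $l_1+l_2+l_3-1$. This sum is at least $-2$, so the clause is satisfied. Hence $\epsilon_0m\le16\Delta E$, while $|f|^2\le4q+2m\le18m$.

Both cases give (7).

*Step 2: the matrix.* Fix an integer $r>1/\eta$. Repeat every coordinate of $V$ exactly $r$ times, and append zero coordinates to reach $n=2r(3q+2m)$. Inequality (7) persists, by summation over the copies and the zero coordinates.

Let $\Pi$ be the orthogonal projection onto the new subspace. It is rational, and the repetition gives $\Pi_{ii}\le1/r$. For rational $0<\delta<1$ define
$$\Sigma=\delta r\,\Pi+\mathrm{diag}(1-\delta r\,\Pi_{ii}).$$
This is a correlation matrix with
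$$\delta r\,\Pi+(1-\delta)I\preceq\Sigma\preceq\delta r\,\Pi+I.$$
Fix $\delta$ so small that its eigenvalues lie in $[1/\Lambda,\Lambda]$. Put
$$a_1=\delta r+1-\delta,\qquad a_2=\delta r(1-\eta)+1<a_1 .$$
For a satisfiable formula, some $f\in\{0,\pm1\}^n$ with $n/2$ nonzero entries has
$$f'\Sigma^{-1}f\le n/(2a_1). \tag{8}$$
For a far formula, (7) gives $|\Pi f|^2\le(1-\eta)|f|^2$, and so
$$f'\Sigma f\le a_2|f|^2\quad\text{for all }f\in\{0,\pm1\}^n. \tag{9}$$

*Step 3: the threshold.* Write $K(x,y)$ for the function defining the statistic. On $y<x$ it increases in $x$ and decreases in $y$. Fix a rational $\vartheta>0$ with $(1-\vartheta)/a_2>1/a_1$. Set $\beta=K(1/2,t(z))$, where $z$ is a large constant chosen to make $\beta$ rational. We claim that for $x\le k_1/n$,
$$K(x,t(w))\ge\beta\quad\Longrightarrow\quad xw^2\ge(1-\vartheta)z^2/2. \tag{10}$$

For $s=1$, (2) gives $K(x,t(w))\le x\log(1/t(w))\le x(w+1)^2/2$ and $\beta\ge z^2/4-\log2$. Hence $\sqrt x\,w\ge(z^2/2-2\log2)^{1/2}-1$ for every $x\le1$, which proves (10) for large $z$.

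For $s<1$ and for KS we have $x\le1/2$. Monotonicity gives $w\ge z$ and $K(x,0)\ge\beta$. The function $K(\cdot,0)$ is finite, continuous and strictly increasing on $[0,1/2]$, and $\beta\to K(1/2,0)$ as $z\to\infty$. So $x\ge(1-\vartheta)/2$ for large $z$, and (10) follows.

*Step 4: the probabilities.* For a satisfiable formula, take $f$ from (8). If $|T_i-(z+1)f_i|\le1$ for all $i$, then $P_{(n/2)}\le t(z)$ and $S\ge\beta$. By (3) and (8),
$$p\ge e^{-c_1n},\qquad c_1=\frac{(z+1)^2}{4a_1}+\log3 .$$

For a far formula, let $\Psi$ be the maximum of $f\cdot T/|f|$ over nonzero $f\in\{0,\pm1\}^n$. Suppose the test rejects at rank $k$, and let $f$ carry the signs of the $k$ statistics of largest modulus. By (10), $\Psi\ge z\sqrt{(1-\vartheta)n/2}$.

Now $\mathbb E\Psi\le\mathbb E|T|\le\sqrt n$, and by (9) each variable in the maximum has variance at most $a_2$. Gaussian concentration (Borell, 1975) gives $\mathbb P(\Psi\ge\mathbb E\Psi+y)\le e^{-y^2/(2a_2)}$ for $y>0$. Therefore
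$$p\le e^{-c_2n},\qquad c_2=\frac{\big(z\sqrt{(1-\vartheta)/2}-1\big)^2}{2a_2}. \tag{11}$$
The choice of $\vartheta$ ensures $c_1<c_2$ for large $z$. The construction takes polynomial time and $n=\Theta(m)$, which proves both assertions.

**Part 3.** Take an instance from part 2, of order $n_0$. Under Gap-ETH these instances have no $O(e^{c_0n_0})$ algorithm, for some $c_0>0$. Repeating every input statistic equally often leaves $S$ unchanged, because the maximum over each block of copies occurs at its last rank. So $p$ is unchanged as well.

Choose $c>0$ with $cc_1<c_0$ and $(1+c)c_1<c_2$, and let $K\ge2/c$. For large $n_0$, repeat the statistics to reach a dimension $n$ between $e^{c_1n_0/K}$ and $2e^{c_1n_0/K}$. Then $e^{-c_1n_0}\ge n^{-K}$ and $e^{-c_2n_0}\le n^{-(1+c)K}$. Writing down the matrix and running an $O(n^{cK})$ algorithm would take time $e^{cc_1n_0}\mathrm{poly}(n_0)$, a contradiction.

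**Part 4.** Use the matrix of Step 2. Define $z$ and $\nu$ by $t(z)=(1+\vartheta)/n$ and $t(z+2\nu)=1/n$. Then $z^2\sim2\log n$ and $\nu\asymp1/z$. Put $\beta=K_2(1/2,t(z))$.

In the satisfiable case, the event that $|T_i-(z+\nu)f_i|\le\nu$ for all $i$ places $P_{(n/2)}$ in $[1/n,t(z)]$. By (3),
$$p\ge\exp\{-(1+o(1))z^2n/(4a_1)\}.$$
A rejection at $(x,t(w))$ forces $w\ge z$ and $K_2(x,1/n)\ge\beta$. The latter gives $x\ge(1-o(1))/(2\sqrt{1+\vartheta})\ge(1-\vartheta)/2$ for large $n$. So (10) holds, and (11) applies in the far case. ∎

### Proof of Theorem 3

For a set $I$ of indices with signs $\sigma_i$, let $x_I$ be the shortest vector satisfying $\sigma_i\theta_i\cdot x\ge1$ for all $i\in I$. Infeasible signed sets are discarded. Put $E_I=|x_I|^2\ge1$. By the projection property of convex sets, for $z>0$,
$$\sigma_iT_i\ge z\text{ for all }i\in I\quad\Longrightarrow\quad x_I\cdot X\ge zE_I. \tag{12}$$
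In particular, the event on the left has probability at most $e^{-z^2E_I/2}$.

**Part 1.** We sample from a mixture centered at dominating points (Sadowsky and Bucklew, 1990). List all signed sets of sizes $j\le k$ with $u_j>0$. Put $w_I=z_j$ if $j<k$, and $w_I=z_n$ if $j=k$. There are at most $k(2n)^k$ sets, and each $x_I$ solves a convex quadratic program with at most $k$ constraints. By (12),
$$W^*=\sum_I\exp(w_I\,x_I\cdot X-w_I^2E_I)\ge\mathbf 1_B,\qquad U^*:=\mathbb EW^*=\sum_Ie^{-w_I^2E_I/2}.$$
The law with density $W^*/U^*$ is an explicit mixture of unit-covariance Gaussians with means $w_Ix_I$. Under this law $U^*\mathbf 1_B/W^*$ is unbiased, with relative variance at most $U^*/p$.

Let $I$ give the largest term of $U^*$, and let $j=|I|$. Then $I$ minimizes $E_I$ among signed sets of size $j$. To bound this minimum, take any $j$ of the vectors $\theta_i$ and a standard Gaussian vector $Y$ in their span. With probability greater than $1/2$, all $|\theta_i\cdot Y|\ge1/(2j)$. With probability at least $1/2$, $|Y|^2\le2j$. Both hold for some $Y$, so $E_I\le8j^3$.

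Now bound $p$ from below by (4) at level $z_j$. By (2), $z_j^2-w_I^2\le2\log(u_n/u_k)$. Hence
$$U^*/p\le k\{6n(1+z_j)\}^k(e\,u_n/u_k)^{8k^3}.$$
Since $z_j\le\sqrt{2\ell}$, the stated running time follows.

**Part 2.** *A supporting line.* Put $G=\min\{\Gamma,\log(1/u_n)\}$ and $\lambda=G/(20\log n)$. As $G\ge Cm^5\log^2\ell$ is large, (2) gives $h_n\ge G/2$.

Let $k$ minimize $h_j+\lambda\log j$, and write $h=h_k$. Then $k\le n/2$ and $h\le h_n+G/20\le1.1h_n$. By (2), $\log(u_n/u_k)\le G/10$, so the definition of $\Gamma$ forces $k\ge0.9G$. Minimality also gives
$$h_j\ge h-\lambda(j-k)/k\quad\text{for all }j. \tag{13}$$

*The matrix.* Define
$$\omega^2=\frac{\lambda}{8h}\le\frac1{80},\qquad E_0=\frac1{1-\omega^2},\qquad D=\Big\lfloor\frac{k}{100m^3}\Big\rfloor,$$
$$\xi=\frac1{2m},\qquad\rho=\frac{\lambda DE_0}{k},\qquad c=\frac{\rho}{1+\xi}.$$
Then $\lambda/(300m^3)\le c\le\rho\le\lambda/(90m^3)$.

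Choose $0<\delta\le\omega^2/(2m)$ so that $h\delta^2/\tau^2=c$, where $\tau^2=1-(1-\delta)^2(1-\omega^2)$. Throughout this range $\omega^2\le\tau^2\le2\omega^2$. At the right endpoint $h\delta^2/\tau^2\ge\lambda/(64m^2)>c$, so such a $\delta$ exists.

Let $A$ be the adjacency matrix of the graph. Take vectors $g_v$ with Gram matrix $I-\xi A$, orthogonal to two orthonormal vectors $e_0,e_1$. Define the unit vectors
$$b_\pm=\sqrt{1-\omega^2}\,e_0\pm\omega e_1,\qquad \theta_v=(1-\delta)\sqrt{1-\omega^2}\,e_0+\tau g_v .$$
Use each $\theta_v$ for $D$ input statistics. Divide $k-qD$ further statistics as evenly as possible between $b_+$ and $b_-$. This uses at most $k+mD\le n$ statistics. Let the remaining ones, the *fillers*, be independent of each other and of the rest. Put
$$M=hE_0+qc\le h+\lambda/7 .$$

*An independent set $J$ of size $q$ exists.* The vector $x=\sqrt{E_0}\,e_0+(\delta/\tau)\sum_{v\in J}g_v$ has inner product one with $b_\pm$ and with every $\theta_v$, $v\in J$. These vectors account for exactly $k$ statistics, and $|x|^2=M/h\le2$. By (4),
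$$p\ge\alpha:=e^{-M-2}\{3(1+z_k)\}^{-(m+2)}.$$

*No such set exists.* Suppose a crossing involves a filler. Then either that filler has modulus at least $z_1$, or two independent statistics have moduli at least $z_n$. By (13) and $h\le1.1h_n$, this has probability at most
$$ne^{-h_1}+n^2e^{-2h_n}\le2n^2e^{-h-\lambda/3}.$$

Every other crossing produces a signed subset $I$ of the $m+2$ vectors, of total multiplicity $j$, all of whose members reach $z_j$. By (12) this has probability at most $e^{-h_jE_I}$. There are three cases.

(a) If $I$ omits $b_+$ or $b_-$, then $j\le2k/3$. By (13), $h_jE_I\ge h+\lambda/3$.

(b) If $I$ contains opposite signs, then $E_I\ge4$, because any two of the vectors are within distance one. So $h_jE_I\ge4h_n\ge h+\lambda/3$.

(c) Otherwise we may take all signs positive. Then $I$ consists of $b_\pm$ and a vertex set $J$, spanning $e(J)$ edges. Put $Q=|J|+2\xi e(J)\le2m$.

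A feasible $x$ has $e_0\cdot x=\sqrt{E_0}(1+y)$ for some $y\ge0$, and $g_v\cdot x\ge(\delta-y)/\tau$ for $v\in J$. Put $\gamma=(\delta-y)_+/\tau$ and $g=\sum_{v\in J}g_v$. The component of $x$ orthogonal to $e_0$ has squared length at least $2\gamma\,g\cdot x-\gamma^2|g|^2\ge\gamma^2Q$. Since $\delta Q\le\tau^2$,
$$|x|^2\ge E_0+2y+(\delta^2-2\delta y)Q/\tau^2\ge E_0+cQ/h .$$
Here $j=k+(|J|-q)D$, so (13) yields
$$h_jE_I\ge\Big(h-\frac{(|J|-q)\rho}{E_0}\Big)\Big(E_0+\frac{cQ}h\Big)\ge M+c\xi\{2e(J)-|J|+q\}-\frac{2m^2\rho c}{h}.$$
Deleting one endpoint of each edge of $J$ leaves an independent set, so $|J|-e(J)\le q-1$. The expression in braces is thus at least one. The last term is at most $c\xi/2$. Hence $h_jE_I\ge M+\lambda/(1200m^4)$.

Adding all cases,
$$p\le(2n^2+3^{m+2})\exp\{-M-\lambda/(1200m^4)\}\le e^{-m}\alpha$$
when $C$ is large enough.

Polynomially many bits suffice for the construction. An additive error of one in (13) is absorbed by $C$. Also $e^{-m}\alpha\ge e^{-O(\ell\log\ell)}$, while moving the unit vectors by $\epsilon$ changes $p$ by $O(n^2\sqrt\epsilon)$. ∎

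### Proof of Theorem 4

Suppose such an algorithm exists for some $0<\gamma<1$. Choose constants $0<\epsilon<1<M$ with
$$\mathbb P(2\epsilon\le N(0,1)\le M)\ge2^{-1-\gamma}.$$
Fix $r$, and take an $r$-CNF formula with $d$ variables and $m=O(d^r)$ clauses. Define
$$\chi(y)=\mathbb P\Big(\mathrm{Binomial}\Big(R,\frac{1+\sin(y/M)}2\Big)\le R/2\Big).$$
This is a trigonometric polynomial of degree at most $R$ in $y/M$, with values in $[0,1]$. It is at least $1/2$ on $[-M,0]$. By Hoeffding's inequality, some $R=O(\log 2m)$ makes it at most $2^{-r}/(4m)$ on $[\epsilon,M]$.

On the cube $[-M,M]^d$ put
$$F(y)=\sum_{\text{clauses}}\ \prod_{\text{literals }\pm y_j}\chi(\pm y_j).$$
If the signs of $y$ violate the formula, then $F(y)\ge2^{-r}$. If they satisfy it and all $|y_j|\ge\epsilon$, then $F(y)\le2^{-r}/4$.

The function $F$ is a sum of at most $m(2R+1)^r$ terms $a\cos(\omega\cdot y+\varphi)$, with $|a|\le1$ and $|\omega\cdot y|\le rR$ on the cube. As in Barron (1993), replace each term by a staircase function of $\omega\cdot y$, using a common step height $\nu=1/\mathrm{poly}(d)$. Each step equals a constant minus $\nu$ times the indicator of a half-space. We obtain a list of $n_0=\mathrm{poly}(d)$ half-spaces and a constant $c_0$ such that
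$$|F(y)-c_0+\nu N(y)|\le2^{-r}/4$$
almost everywhere on the cube, where $N(y)$ counts the listed half-spaces containing $y$.

Let $k_0$ be the least integer with $c_0-\nu k_0\le2^{-r}/2$. Almost everywhere, violating points have $N<k_0$, and satisfying points with all $|y_j|\ge\epsilon$ have $N\ge k_0$. If $k_0\notin[1,n_0]$, this already decides the formula.

Otherwise let $X_0,\dots,X_d$ be independent standard normals. Replace each half-space $\omega\cdot y\ge b$ by the form $\sum_j\omega_jX_j-bX_0$. Add the $2d$ forms $MX_0\pm X_j$, each repeated $n_0+1$ times. Standardize all the forms to obtain $T$, and put $k=2d(n_0+1)+k_0$.

The event $P_{(k)}\le1/2$ says that at least $k$ forms are nonnegative. Up to a null set, this holds exactly when $X_0>0$, the point $y=(X_1,\dots,X_d)/X_0$ lies in the cube, and $N(y)\ge k_0$.

So $p=0$ for an unsatisfiable formula. For a satisfiable one, the event contains all outcomes with $1\le X_0\le2$, $2\epsilon\le|X_j|\le M$, and the signs of a fixed solution. Hence $p\ge0.13\cdot2^{-(1+\gamma)d}$. With $\alpha=2^{-(1+\gamma)d}/8$, the two cases remain separated after rounding to polynomially many bits.

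The algorithm would therefore solve $r$-SAT in time $2^{(1-\gamma^2)d}\mathrm{poly}(d)$ for every $r$, contradicting SETH. ∎
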